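# Asymptotic independence of multiple Wiener–Itô integrals without the multiplication formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nourdin and Rosiński, which describes the asymptotic moment-independence of blocks of multiple Wiener–Itô integrals by covariances of squares and by contractions of kernels. The proof rests on Gaussian integration by parts and on the fact that the Ornstein–Uhlenbeck operator has its spectrum in $[-m,0]$ on polynomials of degree at most $m$. It uses no multiplication or diagram formula, no counting of permutations and no hypercontractivity theorem. As an application, a constant in a recent covariance inequality is reduced from exponential to polynomial in the orders of the integrals.

## 1. Introduction

Let $F=I_p(f)$ and $G=I_q(g)$ be multiple Wiener–Itô integrals of orders $p,q\ge1$ with symmetric kernels. Üstünel and Zakai [12] proved that $F$ and $G$ are independent exactly when the contraction $f\otimes_1g$ vanishes. Rosiński and Samorodnitsky [11] showed that this amounts to $\operatorname{Cov}(F^2,G^2)=0$. The asymptotic form of these criteria was found in [10].

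**Theorem 1.1 (Nourdin–Rosiński).** *Let $F_n=I_p(f_n)$ and $G_n=I_q(g_n)$ be bounded in $L^2$. As $n\to\infty$, the following are equivalent:*

- **(a)** $\operatorname{Cov}(F_n^k,G_n^\ell)\to0$ *for all integers* $k,\ell\ge1$;
- **(b)** $\operatorname{Cov}(F_n^2,G_n^2)\to0$;
- **(c)** $\|f_n\otimes_rg_n\|\to0$ *for* $r=1,\dots,p\wedge q$.

Their full result, [10, Theorem 3.4], allows any finite number of blocks, each made of integrals of arbitrary orders. We prove it in that generality as Theorem 3.2.

The earlier proofs known to us all go from (b) to (c) through an exact expansion of $\operatorname{Cov}(F^2,G^2)$ in contraction norms. That expansion comes from the multiplication formula and from a classification of the permutations of $p+q$ letters [10, Lemma 2.2].

These proofs differ in the passage from (c) to (a). The original argument was combinatorial, and was extended to vectors by Bai and Taqqu [2]. The published proof in [10] is an induction on the total order, based on Malliavin calculus and a generalized Cauchy–Schwarz inequality. Nourdin, Nualart and Peccati [8] used Meyer's inequalities to replace moments by smooth test functions.

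The simplest route that we know, and the one closest to ours, is due to Bourguin, Tudor and Zurcher [3]. They interpolate between the joint law and the product law, which reduces the problem to bounding the inner product of the gradients of $F$ and $G$ at two correlated points. They expand this inner product by the multiplication formula [3, Lemma 3.4], and then quote the expansion of $\operatorname{Cov}(F^2,G^2)$ from [10]. Hypercontractivity takes one from their test functions to moments.

We keep the interpolation and remove both expansions. Regard $F$ and $G$ as polynomials in a standard Gaussian vector $X$, and let $X_t$ be a copy of $X$ having correlation $t$ with it. Put
$$W=F(X)G(X_t),\qquad Z=\nabla F(X)\cdot\nabla G(X_t).$$
The Ornstein–Uhlenbeck operator $L$ of the pair satisfies $(L+p+q)W=2tZ$. Since $W$ has degree at most $p+q$, this forces $2tE[Z^2]\le(p+q)E[WZ]$. The interpolation formula, applied to the squares themselves, now gives
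$$\operatorname{Cov}(F^2,G^2)=4\int_0^1E[WZ]\,dt\ \ge\ \frac8{p+q}\int_0^1t\,E[Z^2]\,dt.\tag{1.1}$$
Thus the covariance of the squares directly controls $Z$, which in turn controls all the other covariances. Repeating the step from $W$ to $Z$ yields (c), and Gronwall's inequality gives the way back from (c).

Several ingredients are borrowed. The interpolation formula is classical (see [5]), and its use in (3.3) below is the one made in [3]. Replacing the multiplication formula by spectral information is an idea of Ledoux [6]. The inequality we use is that of Azmoodeh, Campese and Poly [1]; see also [4]. Malicet, Nourdin, Peccati and Poly [7] applied the spectral argument at correlated points, and the inequality $E[WZ]\ge0$ is theirs; for the equality case they rely on [11]. What we add is the lower bound (1.1), its iteration in Lemma 2.3, and the converse estimate of Lemma 2.2.

Section 2 fixes the notation and proves three lemmas. Section 3 contains the theorem and its version for limit laws. Section 4, which is not needed for either, sharpens a covariance inequality of [3].

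## 2. Preliminaries

The facts recalled before Lemma 2.1 are standard; see [9, Chapters 1 and 2].

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$ with orthonormal basis $e_1,e_2,\dots$, and let $H_q$ be the monic Hermite polynomials. The multiple integral $I_q$ is the linear map on the symmetric tensor power $\mathfrak H^{\odot q}$ such that
$$I_q(h^{\otimes q})=H_q(X(h))\quad\text{if }\|h\|=1,\qquad E[I_q(f)I_q(g)]=q!\,\langle f,g\rangle,$$
with $I_0(c)=c$. For $f\in\mathfrak H^{\odot p}$ and $a=(a_1,\dots,a_r)$, let $f_a\in\mathfrak H^{\odot(p-r)}$ be obtained by pairing $r$ arguments of $f$ with $e_{a_1},\dots,e_{a_r}$. The contraction of order $r$ is
$$f\otimes_rg=\sum_af_a\otimes g_a,$$
and it satisfies $\|f\otimes_rg\|\le\|f\|\,\|g\|$.

For the rest of this section $\mathfrak H=\mathbb R^N$, so that $X$ is a standard Gaussian vector. No constant will depend on $N$. We identify $I_p(f)$ with a polynomial on $\mathbb R^N$ of degree at most $p$. Writing $L=\Delta-x\cdot\nabla$ and $\partial_a=\partial_{a_1}\cdots\partial_{a_r}$, we have
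$$LI_p(f)=-pI_p(f),\qquad \partial_aI_p(f)=\frac{p!}{(p-r)!}\,I_{p-r}(f_a).\tag{2.1}$$
For $f=h^{\otimes p}$ these are the identities $H_p''-xH_p'=-pH_p$ and $H_p'=pH_{p-1}$, and they extend by linearity.

The products $H_{k_1}(x_1)\cdots H_{k_N}(x_N)$ with $\sum k_i\le m$ form an orthogonal basis of the polynomials of degree at most $m$, and $-L$ multiplies each of them by its degree. Hence $0\le L+m\le m$ on that space. So every polynomial $U$ of degree at most $m$, evaluated at $X$, satisfies
$$E\big[((L+m)U)^2\big]\le m\,E[U(L+m)U]\le m^2E[U^2],\tag{2.2}$$
$$E|\nabla U|^2=-E[U\,LU]\le m\,E[U^2].\tag{2.3}$$

Let $X'$ be an independent copy of $X$, and let $X_t=tX+\sqrt{1-t^2}\,X'$ for $t\in[0,1]$. For a function $\Phi(x,y)$ on $\mathbb R^N\times\mathbb R^N$, set
$$E_t[\Phi]=E[\Phi(X,X_t)],\qquad\|\Phi\|_t^2=E_t[\Phi^2],\qquad K\Phi=\sum_{i=1}^N\frac{\partial^2\Phi}{\partial x_i\,\partial y_i}.$$
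The first lemma records the interpolation formula and rewrites (2.2) and (2.3) for the pair $(X,X_t)$.

**Lemma 2.1.**

(i) *If $\Phi$ is smooth and all its derivatives have polynomial growth, then $\frac d{dt}E_t[\Phi]=E_t[K\Phi]$.*

(ii) *If $\Phi$ is a polynomial of degree at most $m$ and $\Psi=(L_x+L_y+2tK+m)\Phi$, then*
$$\|\Psi\|_t^2\le m\,E_t[\Phi\Psi]\le m^2\|\Phi\|_t^2,\tag{2.4}$$
$$2E_t[\nabla_x\Phi\cdot\nabla_y\Phi]\le m\|\Phi\|_t^2.\tag{2.5}$$

*Proof.* Put $s=\sqrt{1-t^2}$ and substitute $(x,y)=(u,tu+sv)$, so that $\nabla_u=\nabla_x+t\nabla_y$ and $\nabla_v=s\nabla_y$.

(i) For $t<1$ the derivative is $E[(X-\frac tsX')\cdot\nabla_y\Phi(X,X_t)]$. Gaussian integration by parts replaces $X-\frac tsX'$ by $\nabla_u-\frac ts\nabla_v=\nabla_x$. The formula extends to $t=1$ by continuity.

(ii) Let $U(u,v)=\Phi(u,tu+sv)$, a polynomial of degree at most $m$ on $\mathbb R^{2N}$. Since $L_u+L_v=L_x+L_y+2tK$, inequality (2.2) for $U$ is (2.4). Since
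$$|\nabla U|^2=|\nabla_x\Phi|^2+|\nabla_y\Phi|^2+2t\,\nabla_x\Phi\cdot\nabla_y\Phi\ge2(1+t)\,\nabla_x\Phi\cdot\nabla_y\Phi,$$
inequality (2.3) gives (2.5). ∎

Part (i) with $\Phi(x,y)=P(x)Q(y)$ is the classical formula
$$\operatorname{Cov}(P(X),Q(X))=\int_0^1E_t[\nabla P(x)\cdot\nabla Q(y)]\,dt.\tag{2.6}$$
The next lemma bounds a polynomial at correlated points in terms of independent points. Its second part, a weak form of hypercontractivity, supplies all the moment bounds that we need.

**Lemma 2.2.**

(i) *If $\Phi$ is a polynomial of degree at most $m$, then for all $t\in[0,1]$,*
$$\|\Phi\|_t^2\le e^{m+2}\sum_{r\ge0}\|K^r\Phi\|_0^2.\tag{2.7}$$

(ii) *Polynomials $P_1,\dots,P_\ell$ in $X$ of degree at most $m$ satisfy*
$$\|P_1\cdots P_\ell\|_{L^2}\le C_{m,\ell}\,\|P_1\|_{L^2}\cdots\|P_\ell\|_{L^2}.\tag{2.8}$$

*Proof.* (i) By Lemma 2.1(i) and (2.5),
$$\frac d{dt}\|\Phi\|_t^2=2E_t[\Phi\,K\Phi]+2E_t[\nabla_x\Phi\cdot\nabla_y\Phi]\le(m+1)\|\Phi\|_t^2+\|K\Phi\|_t^2.$$
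Apply this to each $K^r\Phi$ and add. The finite sum $S(t)=\sum_{r\ge0}\|K^r\Phi\|_t^2$ satisfies $S'\le(m+2)S$, so $S(t)\le e^{m+2}S(0)$.

(ii) By iteration, it suffices to treat $\ell=2$. For $\Phi=P_1(x)P_2(y)$ we have $K^r\Phi=\sum_a\partial_aP_1(x)\,\partial_aP_2(y)$. The Cauchy–Schwarz inequality and repeated use of (2.3) give $\|K^r\Phi\|_0^2\le m^{2r}E[P_1^2]E[P_2^2]$. Now use (2.7) at $t=1$, with $2m$ in place of $m$. ∎

The last lemma is the central estimate.

**Lemma 2.3.** *Let $F=I_p(f)$, $G=I_q(g)$ and $W_r=K^r\big(F(x)G(y)\big)$. Then $W_r=0$ for $r>p\wedge q$, while for $1\le r\le p\wedge q$,*
$$\|W_r\|_0^2=\frac{(p!\,q!)^2}{(p-r)!\,(q-r)!}\,\|f\otimes_rg\|^2,\tag{2.9}$$
$$\max_{0\le t\le1}\|W_r\|_t^2\le C_{p,q}\operatorname{Cov}(F^2,G^2).\tag{2.10}$$

*Proof.* We have $W_r=\sum_a\partial_aF(x)\,\partial_aG(y)$, which vanishes for $r>p\wedge q$. By independence,
$$\|W_r\|_0^2=\sum_{a,b}E[\partial_aF\,\partial_bF]\,E[\partial_aG\,\partial_bG],$$
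and (2.9) follows from (2.1) and the isometry property.

Let $m=p+q$ and $0\le r\le p\wedge q$. By (2.1), $W_r$ has degree at most $m-2r$ and
$$(L_x+L_y+2tK+m-2r)\,W_r=2t\,W_{r+1}.$$
Hence (2.4), with $m-2r$ in place of $m$, gives for $t>0$
$$E_t[W_0W_1]\ge\frac{2t}m\|W_1\|_t^2\qquad\text{and}\qquad\|W_r\|_t\ge\frac{2t}m\|W_{r+1}\|_t.$$
Apply (2.6) to $P=F^2$ and $Q=G^2$. For $1\le r\le p\wedge q$ we obtain
$$\operatorname{Cov}(F^2,G^2)=4\int_0^1E_t[W_0W_1]\,dt\ \ge\ 4\int_0^1\Big(\frac{2t}m\Big)^{2r-1}\|W_r\|_t^2\,dt.\tag{2.11}$$
Since $K^{m+1}(W_r^2)=0$, Lemma 2.1(i) shows that $w(t)=\|W_r\|_t^2$ is a polynomial in $t$ of degree at most $m$. On the $(m+1)$-dimensional space of such polynomials, the norms $\int_0^1t^{2r-1}|w(t)|\,dt$ and $\max_{[0,1]}|w|$ are equivalent. This proves (2.10). ∎

## 3. The main results

We return to a general $\mathfrak H$. Let $J$ be a finite set, partitioned into blocks $J_1,\dots,J_d$.

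**Definition 3.1.** Let $F_n=(F_{i,n})_{i\in J}$, $n\ge1$, be random vectors with finite moments of every order. Their blocks are *asymptotically moment-independent* if, for all nonnegative integers $(\ell_i)_{i\in J}$,
$$E\Big[\prod_{i\in J}F_{i,n}^{\ell_i}\Big]-\prod_{k=1}^dE\Big[\prod_{i\in J_k}F_{i,n}^{\ell_i}\Big]\longrightarrow0\qquad(n\to\infty).\tag{3.1}$$

**Theorem 3.2 (Nourdin–Rosiński).** *Let $(q_i)_{i\in J}$ be nonnegative integers, and let $F_{i,n}=I_{q_i}(f_{i,n})$ with $f_{i,n}\in\mathfrak H^{\odot q_i}$. Suppose that*
$$\sup_nE[F_{i,n}^2]<\infty,\qquad i\in J.\tag{3.2}$$
*Then the following are equivalent:*

- **(a)** *the blocks of $F_n$ are asymptotically moment-independent;*
- **(b)** $\operatorname{Cov}(F_{i,n}^2,F_{j,n}^2)\to0$ *whenever $i$ and $j$ lie in different blocks;*
- **(c)** $\|f_{i,n}\otimes_rf_{j,n}\|\to0$ *whenever $i$ and $j$ lie in different blocks and $1\le r\le q_i\wedge q_j$.*

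*Proof.* We first reduce to finite dimension. Project each kernel onto the tensors over $\operatorname{span}(e_1,\dots,e_N)$. As $N\to\infty$, the contractions converge in norm and the integrals converge in $L^2$. By (2.8) and multilinearity, any product of the projected integrals is Cauchy in $L^2$, so it converges in $L^2$ to the product of the original ones. In particular, (2.8) holds for multiple integrals over $\mathfrak H$, and by (3.2) each mixed moment of $F_n$ is bounded in $n$.

Choose $N=N(n)$ so that the projection changes by at most $1/n$ each $F_{i,n}$ in $L^2$, each contraction norm, and each mixed moment of total order at most $n$. This affects none of (3.2), (a), (b), (c). We may therefore assume that $F_n$ is a vector of polynomials on $\mathbb R^{N(n)}$.

**(a) ⇒ (b).** Take $\ell_i=\ell_j=2$ and all other exponents zero.

**(b) ⇒ (c).** Combine (2.9) and (2.10).

**(c) ⇒ (a).** Let $\varepsilon_n$ be the maximum of $\|\nabla F_{i,n}(x)\cdot\nabla F_{j,n}(y)\|_t$ over $t\in[0,1]$ and over $i,j$ in different blocks. By (2.7) with $\Phi=W_1$, together with (2.9), condition (c) implies $\varepsilon_n\to0$.

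Fix $k<d$. Let $\varphi$ depend only on the coordinates in $J_k$, and $\psi$ only on those in $J_{k+1}\cup\dots\cup J_d$, both being smooth with derivatives of polynomial growth. Formula (2.6), the chain rule and Hölder's inequality give
$$\big|\operatorname{Cov}(\varphi(F_n),\psi(F_n))\big|\le\varepsilon_n\sum_{i\in J_k,\ j\notin J_k}\|\partial_i\varphi(F_n)\|_{L^4}\,\|\partial_j\psi(F_n)\|_{L^4}.\tag{3.3}$$
The sum is bounded in $n$, so the covariance tends to zero. Take for $\varphi$ and $\psi$ the monomials with exponents $\ell_i$. Letting $k=1,\dots,d-1$ splits off the blocks one at a time, and (3.1) follows because all moments are bounded. ∎

**Remarks 3.3.**

(1) The equivalence of (a) and (b) needs no contractions at all. Indeed, (2.10) with $r=1$ shows directly that (b) implies $\varepsilon_n\to0$.

(2) The spectral argument at the single value $t=1$, as in [1, 4], would not suffice. For $F=x_1^2-x_2^2$ and $G=2x_1x_2$ we have $W_1=4(x_1y_2-x_2y_1)$, so $\|W_1\|_t^2=32(1-t^2)$. This vanishes at $t=1$, although $\operatorname{Cov}(F^2,G^2)=32$.

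The following corollary contains [10, Theorem 3.1]. There, independence of the limits was obtained for marginals determined by their moments. That restriction was first removed in [8].

**Corollary 3.4.** *In Theorem 3.2, replace (3.2) by the assumption that $F_n$ converges in law to a vector $U$. Then $U$ has finite moments of every order, and (b) and (c) are equivalent to each of the following:*

- **(d)** *every mixed moment of $U$ factorizes over the blocks;*
- **(e)** *the blocks of $U$ are independent.*

*Proof.* By (2.8), $E[F_{i,n}^4]\le C\,E[F_{i,n}^2]^2$ with some $C\ge1$. The Paley–Zygmund inequality gives
$$P\big(F_{i,n}^2\ge\tfrac12E[F_{i,n}^2]\big)\ge\frac1{4C},$$
so tightness forces (3.2). All mixed moments of $F_n$ are then bounded, and by uniform integrability they converge to those of $U$. Hence (d) is equivalent to (a), and so to (b) and (c).

Clearly (e) implies (d). Conversely, assume (c). The reduction to finite dimension preserves the limit $U$. Apply (3.3) with $\varphi$ and $\psi$ sines or cosines of linear forms, and let $n\to\infty$. It follows that the characteristic function of $U$ factorizes over the blocks, which is (e). ∎

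## 4. An application

Bourguin, Tudor and Zurcher [3, Corollary 1.5] bound the covariance of Lipschitz functions of multiple integrals by the square root of the covariance of their squares. For two integrals of order $p$, their constant is at least $p\binom{2p-2}{p-1}^{1/2}$. A closer look at (2.11) gives $(p^3/2)^{1/2}$, and in general a constant that depends only on the smaller order.

**Theorem 4.1.** *Let $F=(F_i)$ and $G=(G_j)$ be finite vectors of multiple integrals of orders $p_i,q_j\ge1$. If $\varphi$ and $\psi$ are $1$-Lipschitz for the Euclidean norms, then*
$$\operatorname{Cov}(\varphi(F),\psi(G))^2\le\frac12\sum_{i,j}(p_i\wedge q_j)^3\operatorname{Cov}(F_i^2,G_j^2).$$

*Proof.* After projecting the kernels and mollifying $\varphi$ and $\psi$, we may use (2.6). By the chain rule and the Cauchy–Schwarz inequality, the left-hand side is at most
$$\max_{0\le t\le1}\sum_{i,j}\|\nabla F_i(x)\cdot\nabla G_j(y)\|_t^2.$$
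Since $(X,X_t)$ is exchangeable, it suffices to prove, in the notation of Lemma 2.3 and for $p\ge q$, that
$$\|W_1\|_t^2\le\tfrac12\,q^3\operatorname{Cov}(F^2,G^2).\tag{4.1}$$

*Step 1.* The variable $F(X)$ is orthogonal to all polynomials in $(X,X')$ of degree less than $p$. Therefore $F(X)G(X_t)$ is orthogonal to those of degree less than $p-q$. Its Hermite expansion thus involves only degrees between $p-q$ and $p+q$, where $0\le L+p+q\le2q$. So for $\Phi=W_0$, the first inequality in (2.4) holds with the factor $2q$ in place of $m$. This reads $t\|W_1\|_t^2\le q\,E_t[W_0W_1]$, and the equality in (2.11) gives
$$\int_0^1t\,\|W_1\|_t^2\,dt\le\frac q4\operatorname{Cov}(F^2,G^2).\tag{4.2}$$

*Step 2.* By Lemma 2.1(i),
$$\|W_1\|_t^2=\sum_{j\ge0}\frac{t^j}{j!}\,E_0[K^j(W_1^2)].$$
As a function of $y$, the polynomial $W_1^2$ is even and has degree at most $2q-2$. Only even $j\le2q-2$ contribute, so $\|W_1\|_t^2=R(t^2)$ for a polynomial $R$ of degree less than $q$, nonnegative on $[0,1]$.

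Expand $R$ in the Legendre polynomials $\lambda_j$ of $[0,1]$, which satisfy $|\lambda_j|\le1$ and $\int_0^1\lambda_j^2=1/(2j+1)$. This yields
$$\max_{[0,1]}R\le\sum_{j=0}^{q-1}(2j+1)\int_0^1R(u)\,du=2q^2\int_0^1t\,\|W_1\|_t^2\,dt.$$
Together with (4.2), this proves (4.1). ∎
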